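\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Quasiconformal classification of surface singularities]
{Quasiconformal classification of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify normal complex surface germs, with their inner metrics,
  up to quasiconformal homeomorphism. Two germs are equivalent exactly
  when a radial power change of metric makes them bi-Lipschitz
  equivalent. Unless they are metrically conical, the two germs
  determine the power, and every quasiconformal map between them grows
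  like that power.
\end{abstract}

\maketitle
\section{Introduction}
How much of the geometry of a singular point is left if one keeps
track of infinitesimal shapes but forgets their sizes? We answer this
question for normal complex surface germs $(X,0)\subset(\C^N,0)$. Such
a germ will always carry its inner metric, defined by lengths of paths
in $X$. Up to bi-Lipschitz equivalence this metric does not depend on
the embedding.

A homeomorphism of germs $f\colon(X,0)\to(X',0)$ is
\emph{quasiconformal} if, on the Riemannian $4$-manifold $X-\{0\}$, it
belongs to $W^{1,4}_{\rm loc}$ and satisfies
$|Df|^4\le K|\det Df|$ almost everywhere for some $K$. We impose no
condition on orientation. It is \emph{quasisymmetric} if
$$\frac{d(fx,fy)}{d(fx,fz)}\le\eta\Bigl(\frac{d(x,y)}{d(x,z)}\Bigr)$$
for all distinct $x,y,z$ near $0$, where $\eta$ is a fixed
homeomorphism of $[0,\infty)$. Bi-Lipschitz maps are quasisymmetric,
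and quasisymmetric maps are quasiconformal. Our problem thus lies
between the bi-Lipschitz classification and the topological one.

Both of those are known. The topological type is given by the link.
The metric can be more complicated than a cone on the link: germs that
are not \emph{metrically conical} were found by Birbrair and Fernandes
\cite{BF}, and many more in their work with Neumann \cite{BFN1,BFN3}.
Birbrair, Neumann and Pichon \cite{BNP} then obtained a complete
bi-Lipschitz invariant. It consists of a decomposition of the link
along tori into pieces $M_v$, a rational \emph{rate} $q_v\ge1$ for each
piece, and a foliation by compact surfaces of the pieces with $q_v>1$.
These pieces are called \emph{thin}, and the others \emph{thick}. At
distance $r$ from the origin the leaves in a thin piece have diameter
of order $r^{q_v}$. The germ is metrically conical if and only if no
piece is thin. More recently, Fantini and Pichon \cite{FP} have
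compared the topological and bi-Lipschitz types, and Cherik
\cite{Ch} has extended the bi-Lipschitz classification to non-isolated
singularities.

The rates are defined by comparing lengths, which a quasiconformal map
may distort without bound. To our knowledge it was not known which
parts of the invariant survive, or which germs are quasiconformally
equivalent to cones. It turns out that at most one number is lost.

\begin{theorem}\label{th:main}
  The following are equivalent for normal complex surface germs
  $(X,0)$ and $(X',0)$.
  \begin{enumerate}
  \item They are quasiconformally equivalent.
  \item They are quasisymmetrically equivalent.
  \item For some rational $\lambda>0$, the germ $(X',0)$ is
    bi-Lipschitz equivalent to $(X,0)$ with the length element
    $|x|^{\lambda-1}ds$.
  \item There is a homeomorphism of their links which takes each piece
    $M_v$ to a piece $M'_{v'}$, respects the foliation of each thin
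    piece up to isotopy, and satisfies
    $$q_v-1=\lambda\,(q'_{v'}-1)\quad\text{for all }v,$$
    with one constant $\lambda>0$.
  \end{enumerate}
\end{theorem}

A cone has the quasiconformal self-maps $r\mapsto r^\lambda$ for all
$\lambda>0$. Every other germ is rigid in this respect. We write
$A\asymp B$ when $A/B$ lies between two positive constants.

\begin{theorem}\label{th:rigid}
  Suppose that $(X,0)$ is not metrically conical. Then it is not
  quasiconformally equivalent to the cone on any closed Riemannian
  $3$-manifold. Moreover, every quasiconformal homeomorphism $f$ of
  $(X,0)$ onto a normal surface germ $(X',0)$ satisfies
  $$|f(x)|\asymp|x|^\lambda,\qquad
  \lambda=\frac{\max_v q_v-1}{\max_{v'} q'_{v'}-1}\,.$$
\end{theorem}

The factor $\lambda$ cannot be dropped, even for weighted homogeneous
hypersurfaces. For coprime integers $2\le m<n$ put
$$X_{m,n}:=\{(x,y,z)\in\C^3: x^m+y^n+z^{mn}=0\}\,.$$
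\begin{theorem}\label{th:examples}
  The germs $(X_{m,n},0)$ and $(X_{m',n'},0)$ are quasiconformally
  equivalent if and only if $(m-1)(n-1)=(m'-1)(n'-1)$, and then
  $\lambda=(m-1)/(m'-1)$. They are bi-Lipschitz equivalent only if
  $(m,n)=(m',n')$.
\end{theorem}
It follows that every positive rational number occurs as $\lambda$,
and that a quasiconformal class can contain arbitrarily many
bi-Lipschitz classes. In the other direction, the topologically
trivial family of Brian\c{c}on and Speder has non-constant
quasiconformal type (Corollary \ref{cor:BS}). So the three
classifications are all different.

Here is the plan of the proof. After dividing the length element by
$|x|$, the punctured germ becomes a half-infinite cylinder whose thin
parts collapse exponentially. On it there is a function $\rho$ which
gives the scale at which small balls stop being Euclidean. Capacity
estimates in the manner of Heinonen and Koskela \cite{HK} show that a
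quasiconformal map is quasisymmetric at bounded scales. The scale
$\rho$ is detected by short essential loops, a version of the fast
loops of \cite{BFN1,BNP}, so the map respects it. It therefore becomes
a quasi-isometry when the length element is divided by $\rho$, much as
in the theorem of Gehring and Osgood \cite{GO} on the quasihyperbolic
metric. In this last metric the pieces move infinitely far apart. This
lets us recover the decomposition, and a volume count gives the rates.

Section \ref{sec:model} describes the cylinder and Section
\ref{sec:scale} treats the scale function. Theorems \ref{th:main} and
\ref{th:rigid} are proved in Section \ref{sec:class}. The examples
occupy the last section.

\section{The cylindrical model}\label{sec:model}
We begin by writing the metric model of \cite{BNP} as a single formula.

Let $M$ be a closed connected orientable $3$-manifold, made of
finitely many disjoint compact connected \emph{pieces} $M_v$ whose
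boundary components are joined in pairs by \emph{collars}
$A_e\cong T^2\times[0,1]$. Let $b\colon M\to[0,\infty)$ be a continuous
function which is a constant $b_v$ on each $M_v$, and which is part of
a coordinate system
$$(\tau,\psi,b)\in S^1\times S^1\times[b_e^-,b_e^+],\qquad b_e^-<b_e^+,$$
on each $A_e$. A piece is thick if $b_v=0$ and thin otherwise. Let $Z$
be the union of the thin pieces and the collars. Let
$\theta\colon Z\to S^1$ be a fibration which restricts to a fibration
of each thin piece, and to a non-zero integer multiple of $\tau$ on
each collar. The components of the fibers in a thin piece are its
\emph{leaves}. We call $(M,b,\theta)$ a \emph{model} if:
\begin{itemize}
\item[(a)] there is a thick piece, and all thick pieces are Seifert
  fibered;
\item[(b)] no leaf is a disk;
\item[(c)] if the leaves of $M_v$ are annuli, then $b$ has a local
  maximum or a local minimum along $M_v$.
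\end{itemize}

Choose a Riemannian metric $h$ on $M$ and a $1$-form $\alpha$ on $M$
extending $d\theta$. On $N:=[1,\infty)\times M$, with first coordinate
$t$, put
\begin{equation}\label{eq:g}
  \rho:=e^{-tb},\qquad g:=dt^2+\alpha^2+\rho^2\,(h+t^2\,db^2)\,.
\end{equation}
The choices of $h$ and $\alpha$ affect $g$ only by bounded factors. We
say that $(M,b,\theta)$ is a \emph{model of $(X,0)$} if $(X,0)$ is
bi-Lipschitz equivalent to the germ at $t=\infty$ of the completion of
$(N,e^{-2t}g)$. Since the inner distance from $x$ to $0$ is comparable
to $|x|$, we then have $|x|\asymp e^{-t}$.

\begin{theorem}[{\cite[Theorem 1.9 and its canonical model]{BNP}}]
  Every normal surface germ has a model in which $M$ is the link, the
  pieces and leaves are those of the bi-Lipschitz invariant, and
  $b_v=q_v-1$.
\end{theorem}

To compare with the notation of \cite{BNP}, put $r=e^{-t}$. Up to
bounded factors, $e^{-2t}g$ is a cone metric over a thick piece and is
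$dr^2+r^2d\theta^2+r^{2q_v}h$ over a thin one. Over a collar joining
rates $q<q'$ the metric of \cite{BNP} is equivalent to
\begin{equation}\label{eq:collar}
  dr^2+r^2d\tau^2+dR^2+R^2d\psi^2,\qquad r^{q'}\le R\le r^q\,.
\end{equation}
The substitution $R=r^{1+b}$ gives $dR=-R\,((1+b)\,dt+t\,db)$. As
$R\le r$, this makes \eqref{eq:collar} equivalent to $e^{-2t}g$.
Condition (b) holds because the thin pieces of \cite{BNP} are not solid
tori. A piece violating (c) would form a single collar together with
the two collars next to it, so there is no such piece in the canonical
decomposition.

We will also use the conformal metric
$$\hat g:=\rho^{-2}g=e^{2tb}(dt^2+\alpha^2)+h+t^2db^2\,.$$
Unless $\hat g$ is mentioned, the distance $d$, balls $B(x,s)$,
gradients and integrals refer to $g$. The function $t$ is
$1$-Lipschitz, and the lines $[1,\infty)\times\{p\}$ have unit speed.
Put
$$U:=\{\rho<1\}=[1,\infty)\times\operatorname{int}Z\,.$$
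Since we work with germs, \emph{all points are assumed to have $t$
  sufficiently large}, in terms of the constants in the statement at
hand. The letters $c,C$ denote positive constants, independent of the
points and radii considered.

\begin{lemma}\label{le:basic}\
  \begin{enumerate}
  \item The slabs $[T,T+1]\times M$ have uniformly bounded diameter
    and volume.
  \item The function $\rho$ is Lipschitz for $g$, and $\log\rho$ is
    Lipschitz for $\hat g$.
  \item Each point is the center of a chart which is $C$-bi-Lipschitz
    from $\hat g$ to the Euclidean unit ball.
  \item Each $x\in U$ lies on a loop of $\hat g$-length at most $C$
    which is essential in $U$. If $x$ lies over a thin piece whose
    leaves are not annuli, there are two such loops which do not
    commute in $\pi_1(U,x)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In (1) only the collars need comment. Over a collar the volume
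  element is comparable to $te^{-2tb}\,dt\,d\tau\,d\psi\,db$. If $x,y$
  lie over the same collar and differ only in the coordinate $b$, then
  \begin{equation}\label{eq:cross}
    d(x,y)\le C\,\Bigl|\int_{b(x)}^{b(y)}te^{-tb}\,db\Bigr|
    \le C\max(\rho(x),\rho(y))\,.
  \end{equation}
  This gives (1). Part (2) follows from $d\log\rho=-b\,dt-t\,db$.

  Part (3) is clear away from $Z$. Cover $Z$ by finitely many charts
  $(\theta,\xi,\zeta)$ in which $b$ is constant, or equals $\zeta$, or
  equals $b_v\pm\max(\zeta,0)$. Near a point $x$, stretch $t$ and
  $\theta$ by the factor $1/\rho(x)$, and stretch $\zeta$ by the factor
  $t(x)$ on the part which lies in a collar. When the new coordinates
  vary by a bounded amount, so does $tb$. In these coordinates
  $\hat g$ is therefore uniformly equivalent to the Euclidean metric.

  A fiber of $\theta\colon Z\to S^1$ is a union of leaves and annuli,
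  glued along boundary circles. By (b) none of them is a disk, so each
  is $\pi_1$-injective in the fiber, and hence in $Z$. For (4), take
  the $\psi$-circle if $x$ lies over a collar. Over a thin piece take
  loops in the leaf through $x$. Their $h$-lengths can be bounded by
  compactness.
\end{proof}

Next we need to control balls of radius larger than $\rho$. Write
$u_B$ for the mean of $u$ over $B$.

\begin{lemma}\label{le:poincare}
  There is $s_0>0$ such that for $s\le s_0$ one has
  $\vol B(x,s)\asymp s^4$ and, for all $u\in W^{1,4}_{\rm loc}$,
  $$\int_{B(x,s)}|u-u_{B(x,s)}|^4\le Cs^4\int_{B(x,Cs)}|\nabla u|^4\,.$$
\end{lemma}
\begin{proof}
  It is enough to find a set $P$ with $B(x,s)\subset P\subset B(x,Cs)$
  such that $\vol P\asymp s^4$ and
  \begin{equation}\label{eq:P}
    \int_P|u-u_P|^4\le Cs^4\int_P|\nabla u|^4\,.
  \end{equation}
  If $s\le c\rho(x)$, a Euclidean ball in the chart of Lemma
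  \ref{le:basic}(3) will do. Otherwise $\rho\le Cs$ on $B(x,s)$, so
  this ball lies in $U$ if $s_0$ is small.

  Let $T=t(x)$ and let $F\subset Z$ be the fiber of $\theta$ through
  the projection of $x$. Trivialize $\theta$ over an interval of fixed
  length about $\theta(x)$, in a way that preserves $b$. For
  $|t-T|\le1$ the metric $g$ is then uniformly equivalent to the
  product
  $$dt^2+d\theta^2+g_T,\qquad
  g_T:=\rho_T^2\,(h|_F+T^2db^2),\quad \rho_T:=e^{-Tb}\,.$$
  Up to bounded factors, $(F,g_T)$ is glued from fixed compact
  surfaces scaled by the numbers $e^{-Tb_v}$, and from round Euclidean
  annuli with radial coordinate $\rho_T$.

  There are finitely many $v$, so we can choose $\sigma\asymp s$ such
  that $\rho_T\le\sigma<1$ on $B(x,s)$ and no $e^{-Tb_v}$ lies in
  $[\sigma/2,\sigma]$. Let $F_0$ be the component of
  $\{\rho_T\le\sigma\}\subset F$ containing the projection of $x$. It
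  is a connected union of a bounded number of blocks. Each block is
  either a fixed connected surface scaled by a factor at most
  $\sigma$, or a round annulus whose outer radius is at most $\sigma$
  and at least twice its inner radius. By (a) and the connectedness of
  $M$, every component of $F$ meets $\partial Z$, where $\rho_T=1$. So
  some block is an annulus of outer radius exactly $\sigma$. Hence
  $F_0$ has diameter at most $Cs$ and area comparable to $s^2$.

  Morrey's inequality
  $\osc w\le C\sigma^{1/2}\|\nabla w\|_{L^4}$ holds on each block with
  a uniform constant. For the fixed surfaces this follows by scaling,
  and for the annuli by summing over dyadic subannuli. It therefore
  holds on $F_0$, and gives
  $\int_{F_0}|w-w_{F_0}|^4\le Cs^4\int_{F_0}|\nabla w|^4$. The same
  inequality holds on the square $|t-T|\le s$,
  $|\theta-\theta(x)|\le s$. By Fubini's theorem, the product $P$ of
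  this square with $F_0$ satisfies \eqref{eq:P}.
\end{proof}

By Lemma \ref{le:basic}(1), the upper bound $\vol B(x,s)\le Cs^4$ holds
for all $s$. The next lemma is the usual Loewner estimate. We include
the argument of \cite[\S5]{HK} in the form we need.

\begin{lemma}\label{le:cap}
  For each $L\ge1$ there is $c>0$ with the following property. Let
  $0<s\le1$, and let $E_0,E_1$ be paths of diameter at least $s$ which
  contain points $x_0,x_1$ with $d(x_0,x_1)\le Ls$. If a continuous
  function $u\in W^{1,4}_{\rm loc}$ equals $0$ on $E_0$ and $1$ on
  $E_1$, then $\int|\nabla u|^4\ge c$.
\end{lemma}
\begin{proof}
  After increasing $L$ we may assume $s\le s_0/2$. Shorten $E_i$ so
  that it lies in $B(x_i,s)$ and has diameter at least $s/2$. Apply
  Lemma \ref{le:poincare} along a chain of balls. It shows that the
  means $u_{B(y,s)}$, for $y\in E_0\cup E_1$, differ from each other by
  at most $C(L)\|\nabla u\|_{L^4}$. We may assume that this is less
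  than $1/3$. Then for one of the two paths, say $E$, we have
  $|u(y)-u_{B(y,s)}|\ge1/3$ at every $y\in E$.

  Comparing the means over the balls $B(y,2^{-k}s)$ gives
  $$\frac13\le C\sum_{k\ge0}\Bigl(\int_{B(y,r_k)}|\nabla u|^4\Bigr)^{1/4},
  \qquad r_k=C2^{-k}s\,.$$
  So each $y\in E$ is the center of a ball $B(y,r)$ on which the
  integral of $|\nabla u|^4$ is at least $cr/s$. Choose finitely many
  disjoint balls of this kind whose triples cover $E$. Since $E$ is
  connected, their radii add up to at least $s/12$. Summing over them
  proves the lemma.
\end{proof}

\section{Quasiconformal maps and the scale function}\label{sec:scale}
Let $f\colon(X,0)\to(X',0)$ be quasiconformal. Choose models of the two
germs, and use primes for objects belonging to the second.
Quasiconformality is unaffected by bi-Lipschitz and conformal changes
of metric. We may thus regard $f$ as a quasiconformal homeomorphism
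between neighborhoods of $t=\infty$ in $(N,g)$ and $(N',g')$.

We use two standard facts \cite{Va}. First, for Lipschitz functions $u$,
\begin{equation}\label{eq:energy}
  \int|\nabla(u\circ f)|^4\le C\int|\nabla u|^4\,.
\end{equation}
Second, $f^{-1}$ is quasiconformal, so everything we prove for $f$ also
holds for $f^{-1}$. From now on constants may depend on $f$. The first
two lemmas follow the method of \cite[\S4]{HK}.

\begin{lemma}\label{le:slab}
  If $|t(x)-t(y)|\le L$, then $d'(fx,fy)\le C(L)$.
\end{lemma}
\begin{proof}
  Let $S=[T,T+1]\times M$, and let $[a,a+\ell]$ be the range of $t'$ on
  $f(S)$. By Lemma \ref{le:basic}(1) it suffices to bound $\ell$, so
  assume $\ell\ge1$. Let $u$ be $0$ for $t'\le a$, be $1$ for
  $t'\ge a+\ell$, and be linear in $t'$ in between. Then
  $\int|\nabla u|^4\le C\ell^{-3}$.

  From a point of $f(S)$ with $t'=a$, follow the $t'$-line down to a
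  fixed level. From a point of $f(S)$ with $t'=a+\ell$, follow the
  $t'$-line far up. For large $T$ the preimages of these two paths have
  diameter at least $1$, and both meet $S$. By Lemma \ref{le:cap} and
  \eqref{eq:energy}, $\ell^{-3}\ge c$.
\end{proof}

\begin{lemma}\label{le:qs}
  For each $L\ge1$ there is $H$ such that, whenever $d(x,z)\le L$,
  $$d(x,y)\le L\,d(x,z)\quad\Longrightarrow\quad
  d'(fx,fy)\le H\,d'(fx,fz)\,.$$
\end{lemma}
\begin{proof}
  Put $r=d'(fx,fz)$ and $R=d'(fx,fy)$. Both are bounded, by Lemma
  \ref{le:slab}, and we may assume $R\ge8r>0$. Let $u$ be $0$ on
  $B(fx,2r)$, be $1$ outside $B(fx,R/2)$, and be linear in
  $\log d'(fx,\cdot)$ in between. Summing the volume bound over dyadic
  shells gives
  $$\int|\nabla u|^4\le C\bigl(\log(R/4r)\bigr)^{-3}\,.$$

  Let $E_0'$ be a path from $fx$ to $fz$ in $B(fx,2r)$. Let $E_1'$ be
  a segment of a $t'$-line which starts at $fy$, and goes up if
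  $t'(fy)\ge t'(fx)$ and down otherwise. After length $\ell$ along this
  segment the distance to $fx$ is at least $\max(\ell,R-\ell)\ge R/2$.
  So $u=1$ on $E_1'$. By Lemma \ref{le:slab} we can give $E'_1$ a fixed
  length such that $f^{-1}(E_1')$ has diameter at least $1$.

  Now apply Lemma \ref{le:cap} to $u\circ f$ and the paths
  $f^{-1}(E_i')$, with $s=\min(1,d(x,z))$. The paths contain $x$ and
  $y$, and $d(x,y)\le L^2s$. Together with \eqref{eq:energy}, this
  bounds $R/r$.
\end{proof}

We now bring in the short essential loops.

\begin{proposition}\label{pr:scale}\
  \begin{enumerate}
  \item For each $L$ there is $L'$ such that $d(x,y)\le L\rho(x)$
    implies $d'(fx,fy)\le L'\rho'(fx)$.
  \item The map $f$ is uniformly continuous from $\hat g$ to
    $\hat g'$. In particular, it takes points at bounded
    $\hat g$-distance to points at bounded $\hat g'$-distance.
  \item If $\rho(x)=1$, then $\rho'(fx)\ge c$.
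  \end{enumerate}
\end{proposition}
\begin{proof}
  Choose $z$ with $d(x,z)=\rho(x)$ and put $\sigma=d'(fx,fz)$. This is
  bounded, by Lemma \ref{le:slab}. Lemma \ref{le:qs}, applied to $f$
  and to $f^{-1}$, gives for each $L$ an $H$ with
  \begin{equation}\label{eq:balls}
    \begin{aligned}
      f\bigl(B(x,L\rho(x))\bigr)&\subset B(fx,H\sigma),\\
      f^{-1}\bigl(B(fx,L\sigma)\bigr)&\subset B(x,H\rho(x))\,.
    \end{aligned}
  \end{equation}
  We will show that
  \begin{equation}\label{eq:sigma}
    \sigma\asymp\rho'(fx)\,.
  \end{equation}

  Note first that a positive lower bound for $\rho(x)$ gives one for
  $\sigma$. Indeed, take $y$ with $d'(fx,fy)=1$. Then $d(x,y)\le C$ by
  Lemma \ref{le:slab} for $f^{-1}$. So $d(x,y)/d(x,z)$ is bounded, and
  Lemma \ref{le:qs} gives $1\le H\sigma$.

  To prove $\rho'(fx)\le C\sigma$ we may therefore assume that
  $\rho(x)$ is small. Let $\gamma$ be the essential loop at $x$ given
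  by Lemma \ref{le:basic}(4). By \eqref{eq:balls} its image lies in a
  ball $B(fx,C_1\sigma)$. Suppose $\rho'(fx)/\sigma$ exceeds a suitable
  constant. Then this ball lies well inside the chart of Lemma
  \ref{le:basic}(3), so $f(\gamma)$ contracts in a ball
  $B(fx,C_2\sigma)$. By \eqref{eq:balls}, $\gamma$ contracts in a ball
  $B(x,C_3\rho(x))$. As $\rho$ is Lipschitz and $\rho(x)$ is small,
  this ball lies in $U$. This contradicts the choice of $\gamma$.

  For the reverse inequality take $w$ with $d'(fx,fw)=\rho'(fx)$. What
  we have just proved, applied to $f^{-1}$, says that
  $d(x,z)=\rho(x)\le Cd(x,w)$. Lemma \ref{le:qs} then gives
  $\sigma\le C\rho'(fx)$. This proves \eqref{eq:sigma}, and (1) and (3)
  follow.

  For (2), suppose that $d(x,y)\le1$ and
  $d'(fx,fy)\ge\epsilon\rho'(fx)$. By \eqref{eq:sigma} and Lemma
  \ref{le:qs} for $f^{-1}$ we get $\rho(x)\le H(\epsilon)\,d(x,y)$.
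  This is uniform continuity, since small $\hat g$-distances are
  comparable to $d(x,y)/\rho(x)$. The last assertion of (2) follows by
  subdividing paths.
\end{proof}

\section{The classification}\label{sec:class}
We keep the map $f$ of the previous section. Define $\delta$ on $N$ to
be $0$ over the pieces and
$$\delta:=t\,\min(b-b_e^-,\;b_e^+-b)\quad\text{over }A_e\,.$$
This function is Lipschitz for $\hat g$ and satisfies
$\rho\le e^{-\delta}$. Moving in the $b$-direction joins any $x$ to a
point over a piece by a path of $\hat g$-length at most $C\delta(x)$.
The main step is to show that $f$ cannot carry a piece deep into a
collar.

\begin{lemma}\label{le:depth}
  For each $R$ there is $R'$ such that $\delta(x)\le R$ implies
  $\delta'(fx)\le R'$.
\end{lemma}
\begin{proof}
  By Proposition \ref{pr:scale}(2) it suffices to bound $\delta'(fx)$
  for $x$ over a piece $M_v$. If $M_v$ is thick, this follows from
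  Proposition \ref{pr:scale}(3). So let $M_v$ be thin, and suppose that
  $x$ runs through a sequence of points over $M_v$ with
  $t(x)\to\infty$ and $\delta'(fx)\to\infty$. Then $\rho(x)$ and
  $\rho'(fx)$ tend to $0$.

  Assume first that the leaves of $M_v$ are not annuli. Take the two
  non-commuting loops of Lemma \ref{le:basic}(4). Their images stay
  within bounded $\hat g'$-distance of $fx$. Hence they eventually lie
  over one collar, in a set
  $$|t'-t'(fx)|,\ |\tau'-\tau'(fx)|\le C\rho'(fx),\qquad
  |b'-b'(fx)|\le C/t'(fx)\,.$$
  This set is homeomorphic to $D^3\times S^1$ and has diameter at most
  $C\rho'(fx)$. The commutator of the image loops contracts in it. By
  Proposition \ref{pr:scale}(1) for $f^{-1}$, the commutator of the
  original loops contracts in $B(x,C\rho(x))\subset U$. This is a
  contradiction.

  Now let the leaves be annuli, and suppose that $b$ has a local
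  maximum along $M_v$. Fix a large number $k$. The constants $C$ below
  do not depend on it. Since $\delta'(fx)\to\infty$, we can move from
  $fx$ in the $b'$-direction, over one collar, to a point $fy$ with
  $$\rho'(fy)=e^{-k}\rho'(fx)\,.$$
  By \eqref{eq:cross} we have $d'(fx,fy)\le C\rho'(fx)$. Hence
  $d(x,y)\le C\rho(x)$, by Proposition \ref{pr:scale}(1) for $f^{-1}$.
  By part (2) of that proposition, the $\hat g$-distance from $x$ to
  $y$ is bounded in terms of $k$. So eventually $|t(y)-t(x)|\le1$, and
  $y$ lies over $M_v$ or an adjacent collar. Then $b(y)\le b_v$, whence
  $\rho(x)\le C\rho(y)$ and $d(x,y)\le C\rho(y)$. Proposition
  \ref{pr:scale}(1) at the point $y$ now gives
  $d'(fx,fy)\le C\rho'(fy)$. Since $\rho'$ is Lipschitz, it follows
  that $\rho'(fx)\le C\rho'(fy)$. This is false for large $k$.

  By condition (c), the remaining case is a local minimum. Choose $y$
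  with $\rho'(fy)=e^k\rho'(fx)$ instead. The same steps give in turn
  $d(x,y)\le C\rho(y)$, then $\rho(y)\le C\rho(x)$, and finally
  $\rho'(fy)\le C\rho'(fx)$. This is again a contradiction.
\end{proof}

Let $R>0$, and let $T$ be large compared with $R$. The set
$\{\delta\le R,\ t\ge T\}$ has one component $N_v(R,T)$ for each piece.
The set $\{\delta\ge R,\ t\ge T\}$ has one component $N_e(R,T)$ for
each collar. Forgetting $t$ and the collar coordinate $b$ defines
homotopy equivalences
$$N_v(R,T)\to M_v,\qquad N_e(R,T)\to T_e\,,$$
where $T_e$ is the $(\tau,\psi)$-torus of $A_e$. These projections are
compatible with the inclusions that arise when $R$ and $T$ change.

By Lemma \ref{le:depth} and connectedness, $f$ maps $N_v(R,T)$ into a
single $N'_{v'}(R',T')$ once $T$ is large. The same lemma for $f^{-1}$
shows that, given $R'$, the map $f$ takes $N_e(R,T)$ into a single
$N'_{e'}(R',T')$ once $R$ and then $T$ are large. We obtain maps
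$v\mapsto v'$ and $e\mapsto e'$, and homotopy classes
$$f_v\colon M_v\to M'_{v'},\qquad f_e\colon T_e\to T'_{e'}\,,$$
which do not depend on the parameters. The corresponding objects for
$f^{-1}$ are inverse to these, because the compositions are induced by
inclusions. So $v\mapsto v'$ and $e\mapsto e'$ are bijections, and all
$f_v$ and $f_e$ are homotopy equivalences.

Suppose that $A_e$ is adjacent to $M_v$. Consider the torus
$\{t=T,\ \delta=R\}$ over $A_e$, on the side of $M_v$. It lies in
$N_v(R,T)\cap N_e(R,T)$, so for suitable parameters its image lies in
$N'_{v'}(R',T')\cap N'_{e'}(1,T')$. It follows that $A'_{e'}$ is
adjacent to $M'_{v'}$. It also follows that
\begin{equation}\label{eq:compatible}
  f_v|_{T_e}\ \text{ is homotopic to }\
  T_e\xrightarrow{\ f_e\ }T'_{e'}\subset\partial M'_{v'}\subset M'_{v'}\,.
\end{equation}

\begin{lemma}\label{le:rates}
  For every piece $M_v$ and every $x$,
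  $$|\,b_v\,t(x)-b'_{v'}\,t'(fx)\,|\le C\,.$$
  In particular, $M_v$ is thin if and only if $M'_{v'}$ is. In that
  case $f_v^*[d\theta']$ is a non-zero multiple of $[d\theta]$ in
  $H^1(M_v;\R)$.
\end{lemma}
\begin{proof}
  Put $T=t(x)$ and $T'=t'(fx)$. The set $S=[T,T+1]\times M_v$ has
  $\hat g$-volume comparable to $e^{2b_vT}$. By Lemmas \ref{le:slab}
  and \ref{le:depth}, $f(S)$ lies in the component of
  $\{\delta'\le C,\ |t'-T'|\le C\}$ which belongs to $v'$. The
  $\hat g'$-neighborhood of radius $1$ of this set lies in another set
  of the same form. So its $\hat g'$-volume is at most
  $Ce^{2b'_{v'}T'}$.

  By Lemma \ref{le:basic}(3), we can thus cover $f(S)$ by
  $C(\epsilon)e^{2b'_{v'}T'}$ balls of $\hat g'$-radius $\epsilon$. Fix
  $\epsilon$ so small that the preimage of each ball lies in one of the
  charts of Lemma \ref{le:basic}(3). This is possible by Proposition
  \ref{pr:scale}(2) for $f^{-1}$. These charts have bounded
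  $\hat g$-volume, so $e^{2b_vT}\le Ce^{2b'_{v'}T'}$. Exchanging $f$
  and $f^{-1}$ gives the opposite inequality.

  Let $M_v$ be thin. The kernel of $[d\theta]$ on $\pi_1(M_v)$ is
  represented by loops $\gamma$ in a leaf. The loop $\{T\}\times\gamma$
  has $\hat g$-length independent of $T$, so its image has bounded
  $\hat g'$-diameter. Along this image $\rho'\to0$ as $T\to\infty$.
  Hence $\theta'$ maps it into a short arc when $T$ is large. Thus
  $f_v^*[d\theta']$ vanishes on the kernel of $[d\theta]$, and is a
  multiple of $[d\theta]$. It is non-zero because $f_v$ is a homotopy
  equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
  The cone on a closed Riemannian $3$-manifold $M'$ is given by
  $e^{-2t}$ times the metric \eqref{eq:g} with $b'=0$ and $\alpha'=0$.
  Section \ref{sec:scale} did not use the Seifert condition or
  orientability, so it applies to this cone. Since $\rho'=1$,
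  Proposition \ref{pr:scale}(3) for $f^{-1}$ would make $\rho$ bounded
  below. Then $X$ would have no thin piece, and would be metrically
  conical.

  Now let $f\colon(X,0)\to(X',0)$ be as in the theorem. For any thin
  piece $M_v$, Lemma \ref{le:rates} gives
  \begin{equation}\label{eq:lambda}
    t'(fx)=\lambda\,t(x)+O(1),\qquad\lambda=b_v/b'_{v'}\,.
  \end{equation}
  So this ratio is independent of $v$, and it equals
  $\max b/\max b'$. Exponentiating \eqref{eq:lambda} gives
  $|f(x)|\asymp|x|^\lambda$.
\end{proof}

To pass from homotopy equivalences to homeomorphisms we use three
classical results on compact connected orientable $3$-manifolds.
\begin{itemize}
\item[(T1)] Suppose a homotopy equivalence between irreducible
  manifolds with non-empty boundary restricts to a homeomorphism of
  the boundaries. Then it is homotopic, relative to the boundary, to a
  homeomorphism (Waldhausen \cite{Wa}; see \cite[Theorem 13.6]{He},
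  which includes solid tori).
\item[(T2)] Two homotopic fibrations over $S^1$ with connected fibers
  are isotopic (\cite{Wa}; see also \cite{LB}).
\item[(T3)] Topologically $h$-cobordant closed Seifert manifolds are
  homeomorphic (Turaev \cite{Tu}).
\end{itemize}
We also use the fact that homeomorphisms in dimensions $2$ and $3$ are
isotopic to diffeomorphisms.

\begin{proof}[Proof of Theorem \ref{th:main}]
  Each of (2) and (3) implies (1). We show that (1) implies (4), and
  that (4) implies (3) and (2). The argument works for any models of
  the two germs, with $q_v=b_v+1$.

  \smallskip (1)$\Rightarrow$(4). Suppose first that there are no
  collars. Then $M$ and $M'$ are single thick pieces. For $T'\gg T\gg1$
  the region between $\{T\}\times M$ and $f^{-1}(\{T'\}\times M')$ is a
  topological $h$-cobordism, since both hypersurfaces bound product
  neighborhoods of the same end. So (T3) applies.

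  Otherwise every piece has non-empty boundary. Each is Seifert
  fibered or fibered over the circle, and hence irreducible. Choose
  homeomorphisms $\varphi_e\colon T_e\to T'_{e'}$ homotopic to $f_e$.
  By \eqref{eq:compatible} and homotopy extension, we may assume that
  $f_v$ restricts to the homeomorphism
  $\partial M_v\to\partial M'_{v'}$ given by the $\varphi_e$. By (T1)
  we may then take $f_v$ to be a homeomorphism. These maps fit together
  to a homeomorphism of the links. It respects the foliation of each
  thin piece up to isotopy, by Lemma \ref{le:rates} and (T2). The
  relation between the rates is \eqref{eq:lambda}.

  \smallskip (4)$\Rightarrow$(3). If there is no thin piece we take
  $\lambda=1$. Otherwise $\lambda$ is rational, since the rates are.
  Isotope the given map on each piece separately to a diffeomorphism,
  which on thin pieces takes leaves to leaves. Each collar then has two
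  homotopic diffeomorphisms $T_e\to T'_{e'}$ prescribed at its ends. At
  a thin end the diffeomorphism takes $\psi$-circles to
  $\psi'$-circles. If one end is thick, the other is thin, and an
  isotopy of the map on the thick piece makes the two diffeomorphisms
  equal.

  In all cases the two diffeomorphisms lift to maps of $\R^2$ of the
  form
  $$(\tau,\psi)\mapsto\bigl(P_i(\tau),\,Q_i(\tau,\psi)\bigr),
  \qquad i=0,1\,.$$
  They induce the same triangular matrix on homology. The signs of
  $\partial_\tau P_i$ and $\partial_\psi Q_i$ are those of its diagonal
  entries. Convex combinations of the two lifts therefore define
  diffeomorphisms of the same form. We use them to extend the map
  across the collar, with $b'=b/\lambda$.

  The result is a piecewise smooth bi-Lipschitz homeomorphism
  $\varphi\colon M\to M'$ with $b'\circ\varphi=b/\lambda$. On $Z$ it
  satisfies $\varphi^*\alpha'=\kappa\alpha$ for a function $\kappa$
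  with $|\kappa|\asymp1$. Define
  $$\Phi(t,p):=(\lambda t,\varphi(p))\,.$$
  Then $\rho'\circ\Phi=\rho$ and $\Phi^*(t'\,db')=t\,db$. By
  \eqref{eq:g}, $\Phi$ is bi-Lipschitz from $g$ to $g'$. Hence
  $$\Phi^*(e^{-2t'}g')\asymp e^{-2\lambda t}g\asymp
  |x|^{2\lambda-2}\,e^{-2t}g\,,$$
  which is (3).

  \smallskip (4)$\Rightarrow$(2). We show that the same map $\Phi$ is
  quasisymmetric. Let $D$ be the distance for $e^{-2t}g$. We have
  $$e^{t(x)}D(x,y)\asymp
  \min\bigl(1,d(x,y)\bigr)\,\max\bigl(1,e^{t(x)-t(y)}\bigr)\,.$$
  The upper bound comes from a nearly shortest path for $g$ if
  $d(x,y)\le1$, and from a path through the vertex otherwise. For the
  lower bound, follow any path from the endpoint with the smaller $t$
  for $g$-length $\min(1,d(x,y))$.

  Put $\omega(s)=s$ for $s\le1$ and $\omega(s)=s^\lambda$ for $s\ge1$.
  Treating the cases $t(x)-t(y)\le1$ and $t(x)-t(y)>1$ separately, we
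  find
  $$e^{\lambda t(x)}D'(\Phi x,\Phi y)\asymp
  \omega\bigl(e^{t(x)}D(x,y)\bigr)\,.$$
  Since $\omega(ks)\le\max(k,k^\lambda)\,\omega(s)$, the map $\Phi$ is
  quasisymmetric with $\eta(k)=C\max(k,k^\lambda)$. The inequality
  extends to the vertex by continuity.
\end{proof}

\section{Brieskorn and Brian\c{c}on--Speder singularities}
To prove Theorem \ref{th:examples} we construct a model of $X_{m,n}$.
Put $r=\max(|y|,|z|)$, and cut the germ into the three regions
$$|y|\ge|z|,\qquad 2|z|^m\le|y|\le|z|,\qquad |y|\le2|z|^m\,.$$

On the first two regions we have $|x|^m\asymp|y|^n$. Implicit
differentiation gives
$$|\partial x/\partial y|\le C|y|^{n/m-1},\qquad
|\partial x/\partial z|\le C|y|^{(n-1)/m}\,.$$
Both are bounded, so the metric there is equivalent to
$|dy|^2+|dz|^2$. Since $m$ and $n$ are coprime, the union of these two
regions is parametrized bijectively by $(w,z)$, where
$$y=w^m,\qquad x=e^{i\pi/m}\,w^n\bigl(1+(z/w)^{mn}\bigr)^{1/m}$$
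and the root is the principal one. Put $\theta=\arg z$ and
$\psi=\arg(w/z)$.

The first region is the metric cone on a solid torus with coordinates
$(\arg w,\ z/|y|)$. Its meridians are the curves on which $\theta+\psi$
is constant. On the second region put $R=|y|$. The metric is
equivalent to
$$dr^2+r^2d\theta^2+dR^2+m^2R^2(d\psi+d\theta)^2\,,$$
and hence to the metric in \eqref{eq:collar}, because $R\le r$. Writing
$R=2^{b/(m-1)}r^{1+b}$ exhibits this region as a collar with
$\tau=\theta$ and $0\le b\le m-1$.

On the third region write $x=z^n\xi$ and $y=z^m\zeta$. Then
$(\xi,\zeta)$ ranges over the compact surface
$$F:=\{\xi^m+\zeta^n+1=0,\ |\zeta|\le2\}\,.$$
This is an $m$-fold cover of a disk, totally ramified over $n$ points.
It has one boundary circle, parametrized by $\psi$, so its genus is
$(m-1)(n-1)/2$. The metric on this region is equivalent to
$$|dz|^2+r^{2m}\bigl(|d\zeta|^2+\epsilon^2|d\xi|^2\bigr),\qquad
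\epsilon:=r^{n-m}\,.$$
Away from the ramification points, the expression in parentheses is
equivalent to a fixed metric on $F$. Near such a point we have a
coordinate disk $|\xi|\le a$, on which it is equivalent to
$(|\xi|^{2m-2}+\epsilon^2)|d\xi|^2$.

We straighten this disk by a rescaled form of the radial map used by
Birbrair, Fernandes and Neumann in \cite[\S2]{BFN2}:
$$\tilde\xi:=\xi\,
\Bigl(\frac{|\xi|^{2m-2}+\epsilon^2}{a^{2m-2}+\epsilon^2}\Bigr)^{1/2}.$$
This is a homeomorphism of the disk which fixes its boundary. The
derivative of $\log|\tilde\xi|$ with respect to $\log|\xi|$ lies
between $1$ and $m$. So for fixed $r$ we have
$|d\tilde\xi|^2\asymp(|\xi|^{2m-2}+\epsilon^2)|d\xi|^2$. Moreover,
$\partial\tilde\xi/\partial r$ is bounded. After this substitution the
metric on the third region is therefore equivalent to
$dr^2+r^2d\theta^2+r^{2m}h_F$, where $h_F$ is a fixed metric on $F$.

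We have found a model with one thick solid torus, one collar, and one
thin piece $S^1\times F$ on which $b=m-1$.

\begin{proof}[Proof of Theorem \ref{th:examples}]
  In the coordinates $(\theta,\psi)$, the gluings just described do not
  depend on $m$ and $n$. So the decomposed and foliated link depends
  only on the genus of $F$. It also determines that genus, through the
  first Betti number of the thin piece. As there is only one thin
  piece, the condition on the rates in Theorem \ref{th:main}(4) holds
  with $\lambda=(m-1)/(m'-1)$. This proves the first assertion.

  A bi-Lipschitz map satisfies $|f(x)|\asymp|x|$, so Theorem
  \ref{th:rigid} forces $\lambda=1$. Then $m=m'$, and hence $n=n'$.
\end{proof}

For instance, $X_{2,9}$ and $X_{3,5}$ are quasisymmetrically equivalent
but not bi-Lipschitz equivalent. That their links are diffeomorphic
goes back to Milnor \cite{Mi}. More generally, fix $k\ge2$ and take
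$n=1+k!/(m-1)$ for $m=2,\dots,k$. Then $n>m$ and $n\equiv1\pmod m$. We
obtain $k-1$ distinct bi-Lipschitz types in one quasiconformal class,
and all the ratios $(m-1)/(m'-1)$ with $2\le m,m'\le k$ occur as
$\lambda$.

Finally, consider the topologically trivial family \cite{BS}
$$V_s:=\{(x,y,z)\in\C^3: x^5+z^{15}+y^7z+sxy^6=0\}\,.$$
Its bi-Lipschitz type was shown to be non-constant in \cite{BFN3}. The
germ $V_s$ has three thick pieces when $s\ne0$, while $V_0$ has one
\cite[Example 15.7]{BNP}. By Theorem \ref{th:main}, the number of thick
pieces is a quasiconformal invariant. This gives:

\begin{corollary}\label{cor:BS}
  For small $s\ne0$, the germ $(V_s,0)$ is homeomorphic but not
  quasiconformally equivalent to $(V_0,0)$.\qed
\end{corollary}

\end{document}
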